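\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\brac}[1]{\left(#1\right)}
\newcommand{\scalar}[1]{\left\langle #1 \right\rangle}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Var}{\mathbb{V}ar}
\newcommand{\eps}{\epsilon}
\newcommand{\bd}{{\partial\Omega}}
\newcommand{\nb}{\nabla_{\partial}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Reverse Hardy-type inequalities and the KLS theorem on the boundary of a convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kolesnikov and Milman bounded the Neumann Poincar\'e constant of a convex body $\Omega\subset\Real^n$ in terms of the cone and surface measures on $\bd$, losing an isoperimetric ratio in the second case. They left open whether this reduction can be reversed. We remove the loss and prove the reverse inequalities. For the cone measure of a centered body the comparison is asymptotically exact: the ratio of the two Poincar\'e constants lies between $1$ and $1+Cn^{-1/7}$. The Laplace--Beltrami gap of $\bd$ agrees with the Neumann gap of $\Omega$ up to universal constants. The Cheeger and log-Sobolev constants of both boundary measures are also equivalent to those of the body. Consequently, the recent solution of the Kannan--Lov\'asz--Simonovits conjecture extends to all closed convex hypersurfaces.
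\end{abstract}

\section{Introduction}

Let $\Omega\subset\Real^n$ ($n\geq2$) be a convex body with smooth boundary, containing the origin in its interior. Three probability measures are attached to it: the uniform measure $\lambda_\Omega$, the normalized surface measure $\lambda_\bd$, and the cone measure $\sigma_\bd$, which is the radial projection of $\lambda_\Omega$ onto $\bd$. The Hardy inequality with boundary, due to A.~Kolesnikov and E.~Milman \cite{KM}, states that for smooth $f$:
\begin{equation}\label{eq:Hardy}
\Var_{\lambda_\Omega}f\leq\frac{4}{n^2}\int_\Omega\scalar{x,\nabla f}^2d\lambda_\Omega+2\Var_{\sigma_\bd}f .
\end{equation}
It carries information from $\bd$ into $\Omega$. Our main concern is the opposite direction.

For each of these measures $m$, let $P_m$ and $LS_m$ be the least constants for which:
\[
\Var_m f\leq P_m\int\abs{\nabla f}^2dm ~,~ \mathrm{Ent}_m f^2\leq 2LS_m\int\abs{\nabla f}^2dm \qquad\forall\text{ smooth } f .
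\]
On $\bd$, the gradient here is the \emph{tangential} one, denoted $\nb$. Let $P^\infty_m$ be the largest variance of a function which is $1$-Lipschitz in the Euclidean metric, and $P^{Lin}_m$ the largest variance of a unit linear functional, so that $P_m^{Lin}\leq P^\infty_m\leq P_m$. For $m=\lambda_\Omega$ we write $P^N_\Omega$, $LS_\Omega$ and $P^{Lin}_\Omega$. Thus $1/P^N_\Omega$ is the Neumann spectral gap of $\Omega$, and $1/P_{\lambda_\bd}$ is the Laplace--Beltrami gap of $\bd$. We call $\Omega$ \emph{centered} if its barycenter is the origin. The letters $c,C,C'$ stand for positive universal constants which may vary between lines, and $A\simeq B$ means $cB\leq A\leq CB$.

From (\ref{eq:Hardy}) and a companion Faber--Krahn inequality, it was deduced in \cite[Corollaries 8, 9]{KM} that for centered $\Omega$:
\begin{equation}\label{eq:KM}
P^N_\Omega\leq C\brac{\tfrac1nP^{Lin}_\Omega+P^\infty_{\sigma_\bd}} ~,~ P^N_\Omega\leq C\brac{\tfrac1nP^{Lin}_\Omega+I\,P^\infty_{\lambda_\bd}} .
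\end{equation}
Here $I=\abs{\bd}/(n\abs{B_2^n}^{1/n}\abs{\Omega}^{1-1/n})$ is the isoperimetric ratio, which is of order $\sqrt n$ for the cube. The motivation was the conjecture $P^N_\Omega\leq CP^{Lin}_\Omega$ of Kannan--Lov\'asz--Simonovits \cite{KLS}. The estimates (\ref{eq:KM}) give sufficient conditions for it, and their necessity was left open in \cite[Section 3.1]{KM}.

The KLS conjecture has now been settled, in preprints of Bizeul--Klartag--Lehec \cite{BKL}, of Song--Zhang (see the accounts in \cite{BK,BKL}) and of Balasubramanian--Kasiviswanathan \cite{BK}. The last of these gives:
\begin{equation}\label{eq:KLS}
P^N_\Omega\leq25\,P^{Lin}_\Omega .
\end{equation}
Concentration of Euclidean Lipschitz functions passes easily from $\lambda_\Omega$ to $\sigma_\bd$, but a spectral gap does not. Applying (\ref{eq:KLS}) to the radial extension of a function on $\bd$ costs a factor $\abs{y}^2/\scalar{y,\nu}^2$, where $\nu$ is the outer unit normal, and this is of order $n$ already for the cube (cf.\ \cite[Section 4.2]{KM}). The closest earlier results on the boundary that we know of either involve its curvatures \cite{KM,KM-Boundary} or concern special bodies such as $\ell_p^n$ balls \cite{SZ,Naor}.

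We show that the body and its boundary have the same constants. First, for every centered $\Omega$ (Theorem \ref{thm:sharp}):
\begin{equation}\label{eq:main1}
P^N_\Omega\;\leq\;P_{\sigma_\bd}\;\leq\;\brac{1+Cn^{-1/7}}P^N_\Omega .
\end{equation}
Second, for $m=\lambda_\bd$, and for $m=\sigma_\bd$ when $\Omega$ is centered (Theorem \ref{thm:equiv}):
\begin{equation}\label{eq:main2}
P^\infty_m\simeq P_m\simeq P^N_\Omega ~,~ LS_m\simeq LS_\Omega ,
\end{equation}
and the corresponding isoperimetric inequalities hold on $\bd$. So the factor $I$ and the additive terms in (\ref{eq:KM}) can be deleted, and both bounds can then be reversed, even with $P_m$ in place of $P_m^\infty$. The factor $I$ also disappears from the curvature bound of \cite[Theorem 11]{KM}.

The proofs of (\ref{eq:main1}) and (\ref{eq:main2}) do not use (\ref{eq:KLS}). Combined with it, they show that linear functions saturate the Poincar\'e inequality on every closed convex hypersurface, up to a universal constant (Corollary \ref{cor:KLS}). We do not improve the number $25$, and we do not know the optimal exponent in (\ref{eq:main1}); it is at most $1$.

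The left inequality in (\ref{eq:main1}) comes from a Rellich identity. For the right one we use the measures $e^{-\alpha\norm{x}}dx$ on $\Omega$, where $\norm{\cdot}$ is the gauge of $\Omega$. All of them project radially onto $\sigma_\bd$, and the convexity of the potential controls motion across the level sets of the gauge, which is where the radial extension is costly. We exploit this once through Reilly's formula and once through Klartag's needle decomposition. The surface measure is then reached through the cone measure of a parallel body.

\section{Hardy-type inequalities for the cone measure}

Abbreviate $\lambda=\lambda_\Omega$ and $\sigma=\sigma_\bd$, and set $r(x)=\norm{x}$, $T(x)=x/r(x)$. Under $\lambda$, the variables $r$ and $T$ are independent, with laws $nr^{n-1}dr$ on $[0,1]$ and $\sigma$. Since $-n\log r$ is a standard exponential variable:
\begin{equation}\label{eq:radial}
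\norm{1-r}_{L^p(\lambda)}\leq\min(1,p/n)\qquad\forall p\geq1 .
\end{equation}
We will also use:
\begin{equation}\label{eq:dT}
dT(\theta)=\frac{\theta-\scalar{\nabla r,\theta}T}{r} .
\end{equation}
As $d\sigma=\scalar{y,\nu}d\mathcal H^{n-1}/(n\abs\Omega)$, the divergence theorem gives for smooth $g$:
\begin{equation}\label{eq:div}
\int_\bd g\,d\sigma=\int_\Omega g\,d\lambda+\frac1n\int_\Omega\scalar{x,\nabla g}d\lambda .
\end{equation}

\subsection{The trace of a Neumann eigenfunction}

\begin{theorem}[Reduction with Constant One]\label{thm:one}
If $\Omega$ is centered then $P^N_\Omega\leq P_\sigma$.
\end{theorem}
\begin{proof}
Write $P=P^N_\Omega$. Let $u$ be a Neumann eigenfunction with $-\Delta u=u/P$ and $\int u^2d\lambda=1$. Set $g=P\abs{\nabla u}^2-u^2$ and $h=\scalar{x,\nabla u}$. Then $\int g\,d\lambda=0$ and:
\[
\scalar{x,\nabla g}=2\brac{P\scalar{\nabla u,\nabla h}-uh}-2P\abs{\nabla u}^2 .
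\]
The first term integrates to zero by the eigenvalue equation. Hence (\ref{eq:div}) yields $\int g\,d\sigma=-2/n$, which is the Neumann form of Rellich's identity \cite{Rellich}.

Since $\Omega$ is centered, $\int\abs x^2d\lambda\leq nP$. Applying (\ref{eq:div}) to $u$, we get:
\[
\brac{\int u\,d\sigma}^2\leq\frac1{n^2}\int\abs x^2d\lambda\int\abs{\nabla u}^2d\lambda\leq\frac1n .
\]
Finally $\nabla u=\nb u$ on $\bd$, and so:
\begin{equation}\label{eq:Rellich}
P\int\abs{\nb u}^2d\sigma=\int u^2d\sigma-\frac2n\leq\Var_\sigma u-\frac1n .
\end{equation}
Thus $u|_\bd$ is non-constant, and testing $P_\sigma$ on it proves the claim.
\end{proof}

\subsection{Reversing the Hardy inequality}

Let $V$ be smooth on $\Omega$ and let $\mathcal L=\Delta-\scalar{\nabla V,\nabla}$. The weighted Reilly formula (see \cite{KM-BL}) states that for smooth $u$ with $\partial_\nu u=0$:
\begin{align}\label{eq:Reilly}
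\int_\Omega(\mathcal Lu)^2e^{-V}dx={}&\int_\Omega\brac{\norm{\nabla^2u}_{HS}^2+\scalar{\nabla^2V\,\nabla u,\nabla u}}e^{-V}dx\\
&+\int_\bd\mathrm{II}(\nabla u,\nabla u)\,e^{-V}d\mathcal H^{n-1} .\nonumber
\end{align}
We apply it twice to the same function, with and without a weight.

\begin{theorem}[Reverse Hardy]\label{thm:reverse}
Let $n$ exceed a universal constant and let $n^{-1/2}\leq\eps\leq1/8$. For every smooth $f$ on $\bd$:
\[
\sqrt{\Var_\sigma f}\leq(1+C\eps)\sqrt{P^N_\Omega}\,\norm{\nb f}_{L^2(\sigma)}+\frac{C}{\eps n}\norm{\scalar{y,\nb f}}_{L^2(\sigma)} .
\]
\end{theorem}
\begin{proof}
Assume $\int f\,d\sigma=0$ and $\int f^2d\sigma=1$, and write $\norm\cdot_2$ for the norm of $L^2(\lambda)$. Fix a smooth convex non-decreasing $\phi$ on $[0,1]$, constant near $0$, with $\phi(s)=s$ for $s\geq1/4$. Set $\alpha=\eps n$, $V=\alpha(\phi(r)-1)$ and $\omega=e^{-V}$. Then $V$ is smooth and convex, $\omega=1$ on $\bd$, and $1\leq\omega\leq e^{\alpha(1-r)}\leq r^{-\alpha}$. In particular:
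\[
B^2:=\norm{\omega/r}_2^2\leq\frac{n}{n-2\alpha-2}\leq1+C\eps .
\]
Fix a smooth $\chi:[0,1]\to[0,1]$ equal to $0$ on $[0,1/4]$ and to $1$ on $[1/2,1]$, with $\abs{\chi'}\leq8$. Put $F=\chi(r)f(T)$. By independence, $\int F\omega\,d\lambda=0$ and:
\[
E:=\int F^2\omega\,d\lambda\geq\norm F_2^2\geq1-2^{-n} .
\]
Let $u$ be the smooth solution of $\mathcal Lu=-F$, $\partial_\nu u=0$, $\int u\,d\lambda=0$. Then:
\[
\norm{\nabla u}_2^2\leq\int\abs{\nabla u}^2\omega\,d\lambda=\int Fu\,\omega\,d\lambda\leq B\sqrt{P^N_\Omega}\norm{\nabla u}_2 ,
\]
so $\norm{\nabla u}_2\leq B\sqrt{P^N_\Omega}$.

Now compare (\ref{eq:Reilly}) term by term with the same formula for the zero potential. The boundary terms coincide, $\omega\geq1$ and $\nabla^2V\geq0$. Hence $\norm{\Delta u}_2^2\leq\int(\mathcal Lu)^2\omega\,d\lambda=E$, and therefore:
\[
\norm{\scalar{\nabla V,\nabla u}}_2=\norm{\Delta u+F}_2\leq2\sqrt E .
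\]
On the support of $\chi(r)$ we have $\nabla r=\nabla V/\alpha$, so by (\ref{eq:dT}):
\[
\nabla F=\frac\chi r\,\nb f(T)+\brac{\chi'f(T)-\frac\chi r\scalar{T,\nb f(T)}}\frac{\nabla V}\alpha .
\]
Insert this in $E=\int\scalar{\nabla F,\nabla u}\omega\,d\lambda$. Cauchy--Schwarz and independence give:
\[
E\leq B^2\sqrt{P^N_\Omega}\norm{\nb f}_{L^2(\sigma)}+\frac{2B\sqrt E}{\alpha}\brac{8+\norm{\scalar{y,\nb f}}_{L^2(\sigma)}} .
\]
Divide by $E$. The term $16B/(\alpha\sqrt E)$ is at most $Cn^{-1/2}\leq\min(C\eps,1/2)$, and may be absorbed on the left.
\end{proof}

The last term in Theorem \ref{thm:reverse} is negligible where $\abs y\ll n\sqrt{P^N_\Omega}$. The remaining part of $\bd$ is non-empty for bodies close to the simplex, and will be handled by an isoperimetric argument.

\section{Isoperimetry of the cone measure}

Equip $\Omega$ with the Euclidean distance and $\bd$ with its geodesic distance $d$. For a closed set $A$, let $m^+(A)=\liminf_{h\to0}m(0<d(\cdot,A)<h)/h$. For $\gamma\in\set{0,1/2}$, let $D_\gamma(m)$ be the least $D$ such that for all closed $A$:
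\[
D\,m^+(A)\geq\bar v\log^\gamma(1/\bar v) ~,~ \bar v:=\min(m(A),1-m(A)) .
\]
Thus $1/D_0$ is the Cheeger constant. The matching concentration constants are:
\[
K_\gamma(m):=\sup_{p\geq1}\;p^{\gamma-1}\sup_u\inf_{a\in\Real}\norm{u-a}_{L^p(m)} ,
\]
where $u$ ranges over functions which are $1$-Lipschitz for the distance just specified. The classical inequalities of Gromov--Milman, Maz'ya--Cheeger, Herbst and Ledoux (see \cite{Ledoux,M-Duke}) read:
\begin{equation}\label{eq:easy}
cK_0(m)^2\leq P_m\leq4D_0(m)^2 ~,~ cK_{1/2}(m)^2\leq LS_m\leq CD_{1/2}(m)^2 .
\end{equation}
E.~Milman \cite{M-Inv,M-Duke} proved that for the normalized volume on a convex body, or on a closed manifold of non-negative Ricci curvature:
\begin{equation}\label{eq:Milman}
D_\gamma(m)\leq CK_\gamma(m) .
\end{equation}
This covers $\lambda_\Omega$ and $\lambda_\bd$ (for a closed curve it is elementary), but not $\sigma$. He also proved in \cite{M-Inv} that:
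\begin{equation}\label{eq:Milman1}
P^N_\Omega\leq C\sup_{u\ 1\text{-Lipschitz}}\ \inf_a\norm{u-a}^2_{L^1(\lambda)} .
\end{equation}
Lastly, we note that:
\begin{equation}\label{eq:diam}
\diam\Omega\leq16\,n^{1-\gamma}K_\gamma(\lambda) .
\end{equation}
Indeed, let $u$ be the unit linear functional along a diameter. Given $a$, choose $x_0\in\Omega$ with $\abs{u(x_0)-a}\geq\frac12\diam\Omega$. Then $\abs{u-a}\geq\frac14\diam\Omega$ on $x_0+\frac14(\Omega-x_0)$, a set of measure $4^{-n}$. Now take $p=n$.

\subsection{Needle decomposition}

For $\alpha>0$, let $\mu_\alpha$ be the probability measure $Z^{-1}e^{\alpha(1-r)}\lambda$, and note that $Z\geq1$. Under $\mu_\alpha$, $r$ and $T$ are still independent and $T$ has law $\sigma$.

Fix a closed $A\subset\bd$ with $v=\sigma(A)\in(0,1)$, and put $g=1_A(T)-v$. The function $ge^{-\alpha r}$ has zero Lebesgue integral on $\Omega$ and vanishes nowhere. Apply Klartag's localization theorem \cite[Theorems 1.4, 1.5]{Klartag} to it, on the interior of $\Omega$ with \emph{Lebesgue} measure. After multiplying by the density of $\mu_\alpha$ and normalizing, we obtain a $1$-Lipschitz function $u$, a partition of almost all of $\Omega$ into open segments $\ell$ (``needles''), and a disintegration $\mu_\alpha=\int\mu_\ell\,d\pi(\ell)$ into probability measures, such that for $\pi$-almost every $\ell$:
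\begin{itemize}
\item $t=u(x)$ is an arc-length parameter on $\ell$;
\item $\mu_\ell$ has density $\rho=e^{\alpha(1-r)}J$ in this parameter, where $J$ is positive, smooth and log-concave;
\item $\mu_\ell(T\in A)=v$.
\end{itemize}
We discard the needle through the origin, if there is one. Primes on functions along a needle denote derivatives in $t$. Let $\Phi$ be the distribution function of $\rho$, and set:
\[
w:=\frac{\min(\Phi,1-\Phi,\bar v)}{\rho} ~,~ \bar v=\min(v,1-v) .
\]

\begin{lemma}\label{lem:criterion}
Let $\chi:[0,1]\to[0,1]$ be smooth and vanish near $0$. Let $U$ be an open neighborhood of $A$ in $\bd$, with $U=\bd$ if $v>1/2$. Let $G$ be a measurable set of needles on which:
\[
\abs{T'}w\leq a ~,~ \abs{r'}w\leq b\qquad\text{wherever } T\in U\text{ and }r\in\operatorname{supp}\chi .
\]
Then:
\[
a\,\sigma^+(A)\geq\bar v\left[(1-\bar v)\brac{\int\chi(r)\,d\mu_\alpha-\pi(G^c)}-b\int\abs{\chi'(r)}d\mu_\alpha\right] .
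\]
\end{lemma}
\begin{proof}
We have $\int g\rho=0$, $\abs g\leq1$ and $\int g_+\rho=v(1-v)$. Hence $\abs{\int_t^\infty g\rho}\leq w(t)\rho(t)$. Integration by parts gives, for Lipschitz $F$:
\[
\int Fg\,d\mu_\ell\leq\int\abs{F'}w\,d\mu_\ell .
\]
Let $f_h=(1-d(\cdot,A)/h)_+$, and suppose first that $v\leq1/2$. Take $F=\chi(r)f_h(T)$, with $h$ so small that $f_h$ is supported in $U$. Almost everywhere on a needle, $\abs{(f_h\circ T)'}\leq h^{-1}\abs{T'}1_{\{0<d(T,A)<h\}}$. Integrating over $G$ and using independence:
\[
\int_G\int Fg\,d\mu_\ell\,d\pi\leq a\,\frac{\sigma(0<d(\cdot,A)<h)}h+b\int\abs{\chi'(r)}d\mu_\alpha\int f_h\,d\sigma .
\]
As $h\to0$, $\int f_h\,d\sigma\to v$, while the left side tends to:
\[
(1-v)\int_G\int\chi(r)1_A(T)\,d\mu_\ell\,d\pi\geq(1-v)\brac{v\int\chi(r)\,d\mu_\alpha-v\,\pi(G^c)} .
\]
Here we used $\mu_\ell(T\in A)=v$ on the needles outside $G$. When $v>1/2$, take $F=\chi(r)(f_h(T)-1)$ instead. This exchanges the roles of $A$ and its complement in both limits.
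\end{proof}

The first part of the next lemma is what bounds $\abs{r'}w$.

\begin{lemma}\label{lem:1D}
Let $\rho=e^{-\psi}$ be a smooth probability density on a bounded open interval. Let $V$ be smooth, with both $V$ and $\psi-V$ convex. Let $0<\bar v\leq1/2$, define $w$ as above, and set $p=2\log(1/\bar v)$. Then for every $a\in\Real$:
\[
\text{(i)}\quad\abs{V'}w\leq2+16\int\abs V\rho\,dt ~,\qquad\text{(ii)}\quad w\leq\frac{28}p\norm{t-a}_{L^p(\rho)} .
\]
\end{lemma}
\begin{proof}
Let $Q=\Phi^{-1}$ and $\mathcal I=\rho\circ Q$. Since $\mathcal I'=-\psi'\circ Q$, the function $\mathcal I$ is concave and positive on $(0,1)$. Hence $\mathcal I(s)/s$ is non-increasing, $\mathcal I(s)/(1-s)$ is non-decreasing, and $-\mathcal I(s)/(1-s)\leq\mathcal I'(s)\leq\mathcal I(s)/s$.

(i) Put $w_0=\min(\Phi,1-\Phi)/\rho\geq w$ and $t_*=Q(1/2)$. By the above:
\[
w_0\leq w_0(t_*) ~,~ \rho\leq1/w_0(t_*) ~,~ \abs{\psi'(t_*)}w_0(t_*)\leq1 ,
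\]
and $\psi'w_0\leq1$ for $t\geq t_*$. For such $t$ we have $0\leq V'(t)-V'(t_*)\leq\psi'(t)-\psi'(t_*)$, and so:
\[
\abs{V'(t)}w_0(t)\leq\abs{V'(t_*)}w_0(t_*)+2 .
\]
By reflection this also holds for $t\leq t_*$, and we may assume $V'(t_*)\geq0$. For $s\in(1/2,3/4)$:
\[
V(Q(s+1/4))-V(Q(s))\geq V'(t_*)\,w_0(t_*)/4 .
\]
Integrating in $s$ gives $V'(t_*)w_0(t_*)\leq16\int\abs V\rho\,dt$.

(ii) By concavity, $w\leq\bar v/\min(\mathcal I(\bar v),\mathcal I(1-\bar v))$. The function $-\log(1-\Phi)$ is convex, and $\log(4/3)\leq\frac12\log2$, so:
\[
\frac{\mathcal I(1-\bar v)}{\bar v}\geq\frac{\log(1/\bar v)-\log(4/3)}{Q(1-\bar v)-Q(1/4)}\geq\frac{p/4}{Q(1-\bar v)-Q(1/4)} .
\]
By Markov's inequality the denominator is at most $(\bar v^{-1/p}+4)\norm{t-a}_{L^p(\rho)}\leq7\norm{t-a}_{L^p(\rho)}$. The bound on $\mathcal I(\bar v)$ follows by reflection.
\end{proof}

\subsection{Arbitrary sets}

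Concentration of $u$ forces most needles to be short. This observation comes from Klartag's proof \cite{Klartag} of E.~Milman's theorem.

\begin{theorem}[Isoperimetry for the Cone Measure]\label{thm:cone}
For any position of the origin in the interior of $\Omega$, $D_0(\sigma)\leq CK_0(\lambda)$. If $\Omega$ is centered, then also $D_{1/2}(\sigma)\leq CK_{1/2}(\lambda)$.
\end{theorem}
\begin{proof}
Write $K=K_\gamma(\lambda)$. Given $A$, decompose $\mu=\mu_\alpha$ with $\alpha=n/4$, and let $p=2\log(1/\bar v)>1$. We have $d\mu/d\lambda\leq r^{-n/4}$, whose $L^2(\lambda)$ norm is $\sqrt2$. By Cauchy--Schwarz and (\ref{eq:radial}), for a suitable $a_0\in\Real$:
\[
\norm{u-a_0}_{L^p(\mu)}\leq\sqrt2\norm{u-a_0}_{L^{2p}(\lambda)}\leq CKp^{1-\gamma} ~,~ \int\alpha(1-r)\,d\mu\leq1 .
\]
By Markov's inequality, both bounds hold for $\mu_\ell$, with an extra factor $8$, on a set $G$ of needles with $\pi(G^c)\leq1/4$. On these needles, Lemma \ref{lem:1D} with $V=\alpha(r-1)$ gives:
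\[
w\leq CKp^{-\gamma} ~,~ \abs{r'}w\leq C/n .
\]
By (\ref{eq:dT}) and (\ref{eq:diam}), it follows that:
\[
\abs{T'}w\leq\frac{w+\abs{r'}w\diam\Omega}r\leq\frac{CK}r\brac{p^{-\gamma}+n^{-\gamma}} .
\]
Let $\chi=0$ on $[0,s]$ and $\chi=1$ on $[2s,1]$, with $\abs{\chi'}\leq2/s$. Since $\mu(r\leq2s)\leq\frac43(2s)^{3n/4}\leq4s^{3/2}$, we have $\int\chi\,d\mu\geq1-4s^{3/2}$ and $\int\abs{\chi'}d\mu\leq8\sqrt s$. For a small universal $s$, the square bracket in Lemma \ref{lem:criterion} is therefore at least $1/4$. With $U=\bd$ we obtain:
\[
\sigma^+(A)\geq\frac cK\,\bar v\min(p,n)^\gamma .
\]
This settles $\gamma=0$, and also $\gamma=1/2$ when $\bar v\geq4^{-n}$.

Suppose now that $\Omega$ is centered and $\bar v<4^{-n}$. The symmetric body $M=\Omega\cap(-\Omega)$ satisfies $\abs M\geq2^{-n}\abs\Omega$ by \cite{MP}. Let $h_M$ be its support function. The anisotropic Sobolev inequality (see Gromov's appendix to \cite{MS}), applied to $F1_\Omega$, reads:
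\[
n\abs M^{1/n}\norm F_{L^{n/(n-1)}(\Omega,dx)}\leq\int_\Omega h_M(\nabla F)\,dx+\int_\bd\abs Fh_M(\nu)\,d\mathcal H^{n-1} .
\]
Take $F=f(T)\in W^{1,1}(\Omega)$, with $f$ Lipschitz. For $z\in M$ we have $\abs{\scalar{\nabla r,z}}\leq1$, hence $\abs{dT(z)}\leq2\diam\Omega/r$. Also $h_M(\nu)\leq\scalar{y,\nu}$ and $\int r^{-1}d\lambda\leq2$. Dividing by $\abs\Omega$:
\[
\frac n2\norm f_{L^{n/(n-1)}(\sigma)}\leq4\diam\Omega\int\abs{\nb f}d\sigma+n\int\abs f\,d\sigma .
\]
Use $f=f_h$ if $v\leq1/2$ and $f=1-f_h$ otherwise, and let $h\to0$. Since $\bar v^{-1/n}\geq4$, (\ref{eq:diam}) gives:
\[
\sigma^+(A)\geq\frac{n\,\bar v^{1-1/n}}{16\diam\Omega}\geq\frac cK\sqrt n\,\bar v^{1-1/n}\geq\frac cK\,\bar v\sqrt{\log(1/\bar v)} .\qedhere
\]
\end{proof}

\subsection{Remote sets}

Far from the origin, the same method loses nothing in the leading constant.

\begin{proposition}\label{prop:remote}
Let $\Omega$ be centered with $P^N_\Omega=1$, and let $n$ exceed a universal constant. Set $\eps=n^{-1/7}$ and $R=n^{5/7}$. Every closed $A\subset\bd\cap\set{\abs y\geq R}$ satisfies:
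\[
\sigma^+(A)\geq(2-C\eps)\,\sigma(A) .
\]
\end{proposition}
\begin{proof}
Set $N=n^{4/7}$, $\delta=N/n=\eps^3$ and $\beta=2-\eps$. Note that $N/R=n/N^2=1/(n\delta^2)=\eps$.

\emph{Global estimates.} We have $\int\abs x^2d\lambda\leq n$. By (\ref{eq:div}), $\int\abs y^2d\sigma\leq n+2$, and so:
\begin{equation}\label{eq:tail}
v=\sigma(A)\leq\sigma(\abs y\geq R)\leq2\eps^3 .
\end{equation}
We may assume $v>0$. By \cite[Proposition 4.1]{BL}, a Poincar\'e inequality with constant $1$ implies $\int e^{\beta\varphi}d\lambda\leq\frac{2+\beta}{2-\beta}$ for every $1$-Lipschitz $\varphi$ of mean zero. Hence:
\begin{equation}\label{eq:exp}
\int e^{\beta\abs x}d\lambda\leq\frac4\eps e^{2\sqrt n}\leq\eps e^N .
\end{equation}
For $x_0\in\Omega$, the set $(1-\eps)\Omega+\eps x_0\subset\Omega$ has barycenter $\eps x_0$. Jensen's inequality on this set gives $(1-\eps)^ne^{\beta\eps\abs{x_0}}\leq e^N$. Therefore:
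\begin{equation}\label{eq:radius}
\abs{x_0}\leq(1+C\eps)\,n/2\qquad\forall x_0\in\Omega .
\end{equation}

\emph{Good needles.} Decompose $\mu=\mu_\alpha$ with $\alpha=n$. Under $\mu$, $r$ is a Gamma variable of mean $1$ and variance $1/n$, conditioned on the event $\set{r\leq1}$, whose probability is at least $c$. By Chebyshev's inequality:
\[
\mu(r<1-\delta/2)\leq C\eps ~,~ \mu(\abs x>N)\leq\sigma(\abs y>N)\leq2\eps .
\]
The $\pi$-average of the measures $J\,dt$ is $\lambda/Z\leq\lambda$. By (\ref{eq:exp}) and Markov's inequality, there is thus a set $G$ with $\pi(G^c)\leq C\eps$ on which:
\begin{equation}\label{eq:good}
\mu_\ell\brac{r\geq1-\delta,\ \abs x\leq N}\geq\frac12 ~,~ \int_\ell e^{\beta\abs x}J\,dt\leq e^N .
\end{equation}
Fix $\ell\in G$, and shift its parameter so that $x=z+t\theta$ with $\abs\theta=1$ and $z\perp\theta$. The first condition gives $\abs z\leq N$. It also gives a point $t_0$ with $\abs{t_0}\leq N$, $r(t_0)\geq1-\delta$ and $\rho(t_0)\geq1/(4N)$. In particular $J(t_0)\geq e^{-2N}$.

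\emph{Estimates on a good needle.} Consider a point of $\ell$ where $\abs T>R/2$ and $r\geq1-\delta$. There $\abs t\geq R/3$, and reversing the orientation if needed, we assume $t\geq R/3$. Let $k=-J'(t)/J(t)$. By log-concavity, for $s\in[t_0,t]$:
\[
e^{\beta s}J(s)\geq e^{-4N+(\beta-k)(s-t_0)} .
\]
If $k<\beta$, integration over $[t-1,t]$ and (\ref{eq:good}) give $(\beta-k)(t-1-N)\leq5N$. So in every case:
\[
k\geq2-C\eps .
\]
By convexity of $r$, and since $r(t_0)\leq1$:
\begin{equation}\label{eq:slope}
r'(t)\geq-\frac\delta{t-N}\geq-\frac{C\eps}n .
\end{equation}
Thus $-(\log\rho)'(t)=k+nr'>0$, and log-concavity of $\rho$ yields:
\[
w\leq\frac{1-\Phi}\rho\leq\frac1{k+nr'} .
\]
On the other hand, $r^2T'=(r-tr')\theta-r'z$, so $r^2\abs{T'}\leq1+(t+N)\abs{r'}$. If $r'\geq0$, then by (\ref{eq:radius}):
\[
\abs{T'}w\leq\frac1{(1-\delta)^2}\cdot\frac{1+(1+C\eps)nr'/2}{2-C\eps+nr'}\leq\frac12+C'\eps .
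\]
If $r'<0$, then (\ref{eq:slope}) gives $(t+N)\abs{r'}\leq2\delta$ and $k+nr'\geq2-C\eps$, and the same bound follows. In both cases $\abs{r'}w\leq1/n$.

\emph{Conclusion.} Apply Lemma \ref{lem:criterion} with $U=\set{\abs y>R/2}$, $a=\frac12+C'\eps$ and $b=1/n$. Take $\chi=0$ on $[0,1-\delta]$ and $\chi=1$ on $[1-\delta/2,1]$, with $\abs{\chi'}\leq4/\delta$. Then $\int\chi\,d\mu\geq1-C\eps$ and $b\int\abs{\chi'}d\mu\leq4/N\leq\eps$. By (\ref{eq:tail}), the square bracket is at least $1-C\eps$, as required.
\end{proof}

\subsection{The sharp comparison}

\begin{theorem}[Asymptotic Equality of Spectral Gaps]\label{thm:sharp}
For every centered convex body $\Omega\subset\Real^n$ with smooth boundary:
\[
P^N_\Omega\leq P_{\sigma_\bd}\leq\brac{1+Cn^{-1/7}}P^N_\Omega .
\]
\end{theorem}
\begin{proof}
The left inequality is Theorem \ref{thm:one}. For bounded $n$, the right one follows from Theorem \ref{thm:cone} and (\ref{eq:easy}). So let $n$ be large, scale $\Omega$ so that $P^N_\Omega=1$, and take $\eps,R$ from Proposition \ref{prop:remote}. All norms below are in $L^2(\sigma)$.

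Let $f$ be smooth, with $\int f\,d\sigma=0$ and $\norm f=1$. We use the standard IMS partition of unity. Choose a smooth $\vartheta:\bd\to[0,\pi/2]$ equal to $0$ on $\set{\abs y\leq R}$ and to $\pi/2$ on $\set{\abs y\geq2R}$, with $\abs{\nb\vartheta}\leq C/R$. Put $f_1=f\cos\vartheta$ and $f_2=f\sin\vartheta$. Then:
\[
\norm{f_1}^2+\norm{f_2}^2=1 ~,~ \norm{\nb f_1}^2+\norm{\nb f_2}^2\leq\norm{\nb f}^2+C/R^2 .
\]
We have $\abs y\leq2R=2\eps^2n$ on the support of $f_1$. By (\ref{eq:tail}), $(\int f_1d\sigma)^2=(\int(f_1-f)d\sigma)^2\leq2\eps^3$. Theorem \ref{thm:reverse} therefore gives:
\[
\norm{f_1}^2\leq(1+C\eps)\norm{\nb f_1}^2+2\eps^3 .
\]
By the co-area formula and Proposition \ref{prop:remote}, applied to the sets $\set{f_2^2\geq s}$:
\[
(2-C\eps)\norm{f_2}^2\leq\int\abs{\nb(f_2^2)}d\sigma\leq2\norm{f_2}\norm{\nb f_2} ,
\]
so $\norm{f_2}^2\leq(1+C\eps)\norm{\nb f_2}^2$. Adding the two estimates, we obtain $1\leq(1+C\eps)\norm{\nb f}^2$.
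\end{proof}

\begin{remark}
The ratio $P_\sigma/P^N_\Omega$ is always at least $1+c/n$. Indeed, by (\ref{eq:div}), (\ref{eq:easy}) and (\ref{eq:diam}), the eigenfunction in (\ref{eq:Rellich}) satisfies $\int u^2d\sigma\leq1+2\diam\Omega/(n\sqrt{P^N_\Omega})\leq C$.
\end{remark}

\section{Transferring inequalities between $\Omega$ and $\lambda_\bd$}

Set $\tau=\abs\Omega/\abs\bd$. For $s\geq0$, let $\Omega_s=\Omega+sB_2^n$ and $\Omega_{-s}=\set{x\,;\,x+sB_2^n\subset\Omega}$. By the Brunn--Minkowski inequality, $s\mapsto\abs{\Omega_s}^{1/n}$ is concave where it is positive. Comparing with its tangent at $0$:
\begin{equation}\label{eq:parallel}
\abs{\Omega_s}\leq\brac{1+\frac s{n\tau}}_+^n\abs\Omega\leq e^{s/\tau}\abs\Omega\qquad\forall s\in\Real .
\end{equation}
Let $\Pi(x)$ be the point of $\bd$ nearest to $x$, which is unique for almost every $x$. In the coordinates $x=y+s\nu(y)$ with $y=\Pi(x)$, Lebesgue measure is $j(y,s)\,ds\,d\mathcal H^{n-1}(y)$. Here $j=\prod_i(1+s\kappa_i(y))$ up to the cut locus and $j=0$ beyond it, the $\kappa_i\geq0$ being the principal curvatures. So $j\geq1$ for $s\geq0$, and $0\leq j\leq1$ for $s\leq0$.

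\subsection{From the boundary to the body}

\begin{proposition}\label{prop:inward}
Let $m=\lambda_\bd$, or let $m=\sigma$ with $\Omega$ centered. For every $1$-Lipschitz $u$ on $\Omega$ and every $a\in\Real$:
\begin{equation}\label{eq:inward}
\norm{u-a}_{L^1(\lambda)}\leq\sqrt2\norm{u-a}_{L^2(m)}+\sqrt{P^{Lin}_m} .
\end{equation}
Moreover, $K_{1/2}(\lambda)\leq CK_{1/2}(m)$.
\end{proposition}
\begin{proof}
Note that $P^{Lin}_m\leq2K_{1/2}(m)^2$, and that $u|_\bd$ is $1$-Lipschitz for the geodesic distance.

Let $m=\lambda_\bd$, and put $\zeta(x)=\abs{x-\Pi(x)}$. By (\ref{eq:parallel}), $\zeta\leq n\tau$ on $\Omega$ and $\lambda(\zeta\geq s)\leq e^{-s/\tau}$. If $y_0$ is the barycenter of $m$, then $n\tau=\int\scalar{y-y_0,\nu}dm\leq\sqrt{nP^{Lin}_m}$. Hence for $p\geq1$:
\[
\norm\zeta_{L^p(\lambda)}\leq\tau\min(p,n)\leq\sqrt{pP^{Lin}_m} .
\]
The image of $\lambda$ under $\Pi$ has density $q(y)=\tau^{-1}\int_0^\infty j(y,-s)ds$ with respect to $m$. Since $0\leq j(y,-s)\leq1$, we have $q(y)^2\leq2\tau^{-2}\int_0^\infty s\,j(y,-s)ds$. Therefore:
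\[
\int q^2dm\leq\frac2\tau\int\zeta\,d\lambda\leq2 .
\]
Using $\abs{u-u\circ\Pi}\leq\zeta$ and Cauchy--Schwarz, we arrive at:
\[
\norm{u-a}_{L^p(\lambda)}\leq\sqrt2\norm{u-a}_{L^{2p}(m)}+\sqrt{pP^{Lin}_m} ,
\]
which gives both claims.

Let $m=\sigma$. Since $\abs{x-T}=(1-r)\abs T$, (\ref{eq:radial}) gives:
\[
\norm{u-a}_{L^p(\lambda)}\leq\norm{u-a}_{L^p(\sigma)}+\min(1,p/n)\norm{\,\abs y\,}_{L^p(\sigma)} .
\]
The measure $\sigma$ has barycenter $0$, so $\int\abs yd\sigma\leq\sqrt{nP^{Lin}_\sigma}$. This proves (\ref{eq:inward}). It also shows that $\norm{\,\abs y\,}_{L^p(\sigma)}\leq CK_{1/2}(\sigma)(\sqrt n+\sqrt p)$, and the second claim follows from $\min(1,p/n)\sqrt n\leq\sqrt p$.
\end{proof}

\subsection{From the body to the boundary}

Let $\Omega'=\Omega_{\tau/4}$. It has smooth boundary, and $\abs{\Omega'}\leq e^{1/4}\abs\Omega$ by (\ref{eq:parallel}).

\begin{lemma}\label{lem:parallel}
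For $\gamma\in\set{0,1/2}$, $K_\gamma(\lambda_{\Omega'})\leq CK_\gamma(\lambda_\Omega)$.
\end{lemma}
\begin{proof}
Nested convex bodies of comparable volume have comparable Cheeger constants \cite[Theorem 1.7]{M-Inv}. With (\ref{eq:easy}) and (\ref{eq:Milman}), this is the case $\gamma=0$.

For $\gamma=1/2$, let $\Omega''=\Omega_{-\tau/4}$. Since $j\leq1$ inside $\Omega$, $\abs{\Omega''}\geq\frac34\abs\Omega$. Let $E\subset\Omega'$ have $\lambda_{\Omega'}(E)=v>0$. Let $\eta_0,\eta_1$ be the uniform probability measures on $\Omega''$ and $E$, and let $\eta_{1/2}$ be their midpoint for the quadratic transport distance $W_2$. It is supported in $\frac12(\Omega''+\Omega')\subset\Omega$. By McCann's Jacobian inequality \cite{McCann}, its density is at most $(\abs{\Omega''}\abs E)^{-1/2}$. Thus both $\eta_0$ and $\eta_{1/2}$ are bounded by $(2/v)\lambda$.

The Otto--Villani theorem \cite{OV,BGL} states that $W_2(\eta,\lambda)^2\leq2LS_\Omega\int\log\frac{d\eta}{d\lambda}d\eta$. Consequently:
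\[
W_2(\eta_0,\eta_1)=2W_2(\eta_0,\eta_{1/2})\leq C\sqrt{LS_\Omega\log(2/v)} .
\]
Given a $1$-Lipschitz $u$ on $\Omega'$, take $E=\set{\pm(u-\int u\,d\eta_0)\geq s}$. Then $s\leq W_2(\eta_0,\eta_1)$, so $v\leq2\exp(-cs^2/LS_\Omega)$. Hence $K_{1/2}(\lambda_{\Omega'})^2\leq CLS_\Omega\leq C'K_{1/2}(\lambda)^2$, by (\ref{eq:easy}) and (\ref{eq:Milman}).
\end{proof}

\begin{proposition}\label{prop:outward}
For $\gamma\in\set{0,1/2}$, $D_\gamma(\lambda_\bd)\leq CK_\gamma(\lambda_\Omega)$.
\end{proposition}
\begin{proof}
Translate so that $\Omega'$ is centered. Then $0\in\Omega$. Otherwise some half-space containing $0$ would miss $\Omega$, and Gr\"unbaum's inequality \cite{Grunbaum} would give $\abs\Omega/\abs{\Omega'}\leq1-1/e<e^{-1/4}$. In this proof $r$ and $T$ refer to $\Omega'$, and $K=K_\gamma(\lambda_{\Omega'})$.

Let $u$ be $1$-Lipschitz on $(\bd,d)$, and put $\tilde u=u\circ\Pi$ outside $\Omega$. There $\Pi$ does not increase the length of curves. So $\tilde u$ is $1$-Lipschitz for the geodesic distance of $\partial\Omega'$. By Theorem \ref{thm:cone} and (\ref{eq:easy}), for each $p\geq1$ there is an $a$ with:
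\[
\norm{\tilde u-a}_{L^p(\sigma_{\partial\Omega'})}\leq CKp^{1-\gamma} .
\]
For $x\in\Omega'\setminus\Omega$, the segment $[x,T(x)]$ avoids $\Omega$, because $0\in\Omega$. Hence $\abs{\tilde u(x)-\tilde u(T(x))}\leq(1-r)\diam\Omega'$. By (\ref{eq:radial}) and (\ref{eq:diam}), the right side has $L^p(\lambda_{\Omega'})$ norm at most $16Kp^{1-\gamma}$. Finally, since $j\geq1$ outside $\Omega$:
\[
\int\abs{u-a}^pd\lambda_\bd\leq\frac4{\abs\Omega}\int_{\Omega'\setminus\Omega}\abs{\tilde u-a}^pdx\leq6\brac{CKp^{1-\gamma}}^p .
\]
Thus $K_\gamma(\lambda_\bd)\leq CK$. Now apply (\ref{eq:Milman}) on $\bd$, and then Lemma \ref{lem:parallel}.
\end{proof}

\subsection{The equivalence and its consequences}

\begin{theorem}[Equivalence of Body and Boundary]\label{thm:equiv}
Let $\Omega\subset\Real^n$ be a convex body with smooth boundary. Let $m=\lambda_\bd$, or let $m=\sigma_\bd$ with $\Omega$ centered. Then:
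\[
P^\infty_m\simeq P_m\simeq D_0(m)^2\simeq P^N_\Omega ~,~ LS_m\simeq D_{1/2}(m)^2\simeq LS_\Omega .
\]
\end{theorem}
\begin{proof}
By (\ref{eq:easy}) and (\ref{eq:Milman}), $K_0(\lambda)^2\simeq P^N_\Omega$ and $K_{1/2}(\lambda)^2\simeq LS_\Omega$. Theorem \ref{thm:cone}, Proposition \ref{prop:outward} and (\ref{eq:easy}) then give:
\[
P^\infty_m\leq P_m\leq4D_0(m)^2\leq CP^N_\Omega ,
\]
\[
cK_{1/2}(m)^2\leq LS_m\leq CD_{1/2}(m)^2\leq C'LS_\Omega .
\]
By (\ref{eq:Milman1}) and (\ref{eq:inward}), $P^N_\Omega\leq CP^\infty_m$. By the second part of Proposition \ref{prop:inward}, $LS_\Omega\leq CK_{1/2}(m)^2$. This closes both chains.
\end{proof}

The next statement is the only one which relies on the solution of the KLS conjecture.

\begin{corollary}[KLS on the Boundary]\label{cor:KLS}
With $\Omega$ and $m$ as in Theorem \ref{thm:equiv}:
\[
P_m\simeq D_0(m)^2\simeq P^{Lin}_m\simeq P^{Lin}_\Omega .
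\]
If $\Omega$ is centered, then $P_{\sigma_\bd}\leq(25+Cn^{-1/7})P^{Lin}_\Omega$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:equiv} and (\ref{eq:KLS}), $P^{Lin}_m\leq P_m\simeq D_0(m)^2\leq CP^{Lin}_\Omega$. The $L^1(\lambda)$ and $L^2(\lambda)$ norms of affine functions are equivalent by Borell's lemma (see \cite{MS}), so (\ref{eq:inward}) for linear $u$ gives $P^{Lin}_\Omega\leq CP^{Lin}_m$. The last claim follows from Theorem \ref{thm:sharp} and (\ref{eq:KLS}).
\end{proof}

Let $H$ and $\kappa$ denote the sum and the minimum of the principal curvatures of $\bd$. When $\kappa>0$, Kolesnikov and Milman showed that $P_{\lambda_\bd}\leq C\int H^{-1}d\lambda_\bd\int\kappa^{-1}d\lambda_\bd$ (\cite{KM-Boundary}, \cite[Section 3.2]{KM}). Inserting this in Theorem \ref{thm:equiv}, we obtain \cite[Theorem 11]{KM} without the isoperimetric ratio, and without the assumptions that $\Omega$ is isotropic and $n$ is large:

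\begin{corollary}
For every convex body $\Omega\subset\Real^n$ with smooth, positively curved boundary:
\[
P^N_\Omega\leq C\int_\bd\frac{d\lambda_\bd}H\int_\bd\frac{d\lambda_\bd}\kappa .
\]
\end{corollary}

\subsection{An example: thin wedges}

Theorem \ref{thm:sharp} has no analogue for the surface measure, so the constant factors in Theorem \ref{thm:equiv} cannot be replaced by $1+o(1)$. Let $S_\varphi$ be the planar sector of radius $1$ and small angle $\varphi$ around the positive $x_1$-axis, and let $\Omega=S_\varphi\times[0,1/2]^{n-2}$. Separation of variables gives $P^N_\Omega=j_{1,1}^{-2}$, where $j_{1,1}=3.83\ldots$ is the first positive zero of the Bessel function $J_1$.

As $\varphi\to0$, $\lambda_\bd$ concentrates on the two large flat faces, and $x_1$ becomes uniformly distributed on $[0,1]$. The Rayleigh quotient of $\cos(\pi x_1)$ on $\bd$ therefore tends to $\pi^2$. This quotient and $P^N_\Omega$ are both continuous under approximation of $\Omega$ by smooth convex bodies. Since $j_{1,1}^2/\pi^2>1.48$, every dimension contains a smooth convex body with $P_{\lambda_\bd}\geq1.48\,P^N_\Omega$. For the Euclidean ball, on the other hand, $\lambda_\bd=\sigma_\bd$ and the ratio tends to $1$.

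\end{document}
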